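\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\gG}{\mathfrak G}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title[Specialization of $R$-equivalence]{A short proof of the specialization
theorem for $R$-equivalence on reductive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gG$ be a reductive group scheme over a henselian regular local ring $A$
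that contains a field. Gille and Stavrova proved that $\gG$ has the same group of
$R$-equivalence classes over $A$, over its residue field and over its fraction
field. We give a short proof, valid in all characteristics and for all residue
fields. Denominators are removed by a matrix factorization that follows from
Nakayama's lemma, and rational curves are specialized by reading a Newton polygon.
The proof applies to every local ring $A_\gp$ of $A$ in place of the fraction field.

\smallskip
\noindent{\em Keywords:} $R$-equivalence, reductive group scheme, henselian ring,
Birkhoff factorization, Newton polygon.

\noindent{\em MSC 2020:} 20G15, 20G35, 13J15.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Two rational points of a variety are $R$-equivalent, in the sense of
Manin~\cite[\S 14]{Manin}, when a chain of rational curves joins them. For a
reductive group $G$ over a field $k$ the classes form a group $G(k)/R$, and the
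specialization problem asks how this group behaves in a family.

For tori the answer comes from the flasque resolutions of Colliot-Th\'el\`ene and
Sansuc~\cite{CTS1,CTS2}. Koll\'ar~\cite{Ko} and Madore~\cite{Ma} showed that
$R$-equivalence specializes on projective schemes over a discrete valuation ring.
Using this and wonderful compactifications, Gille~\cite{Gi04} obtained an
isomorphism $G(k)/R\cong G\bigl(k((t))\bigr)/R$ in characteristic different
from~$2$. Specialization maps over regular local rings of dimension at most two
are constructed in~\cite[Appendix]{CTHHKPS}, and the isomorphism for arbitrary
henselian discrete valuation rings is~\cite[Th.\ 2.4]{Ce26}.

Gille and Stavrova~\cite{GS} extended $R$-equivalence to schemes over rings and
solved the equicharacteristic problem in all dimensions. Let $A$ be a henselian
regular local ring containing a field, with residue field $k$ and fraction field
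$K$, and let $\gG$ be a reductive $A$-group scheme. Their main
theorem~\cite[Th.\ 8.14]{GS} says that both maps
\[
\gG(k)/R\longleftarrow \gG(A)/R\longrightarrow \gG(K)/R
\]
are isomorphisms. Their proof that the right-hand map is onto draws on work on the
Grothendieck--Serre conjecture: a geometric presentation theorem of Panin, patching
of torsors, the description of torsors on the projective line over a
field~\cite{Gi02}, and the rigidity of such torsors in families. Its injectivity is
deduced from~\cite{Gi04}, with a refinement in characteristic~$2$ indicated
in~\cite[Rem.\ 8.7]{GS}. The left-hand map is treated by means of flasque
resolutions.

In the present paper we prove the same theorem without any of these tools
(Theorem~\ref{thm:main}). The one-dimensional case is proved along with the others,
and $K$ may be replaced by $A_\gp$ for any prime $\gp$. We do not revisit the
further results of~\cite{GS} on tori and on isotropic simply connected groups over
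other rings.

As in~\cite{GS}, one reduces to an anisotropic $k$-group $G$ and to the
henselization $A$ of $k[x_1,\dots,x_d]$ at the origin, and Hensel's lemma compares
$A$ with $k$ (\S\ref{sec:local}). The two main steps are then direct computations.
For surjectivity (\S\ref{sec:surj}) we substitute $x_i+t^{e_i}$ for $x_i$ in a given
point of $G(K)$, and cancel the poles of the result with a matrix that is rational
in $t$. Finding this matrix is a linear problem. Uniqueness in a second linear
problem of the same kind shows that the matrix lies in $G$. For injectivity
(\S\ref{sec:spec}) we draw the Newton polygon of a rational curve in $G$ over
$k((t))$. Its vertices give points of $G(k)$, and its edges give rational curves
joining them.

Besides basic facts on henselian rings and the structure theory of reductive groups,
we use the following three classical theorems. The first and the last are also used
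in~\cite{GS}.

\begin{itemize}
\item[(BT)] \emph{If $G$ is an anisotropic reductive group over a field $k$, then
$G\bigl(k((t))\bigr)=G\bigl(k[[t]]\bigr)$.} This comes from Bruhat--Tits
theory~\cite{BT}; see~\cite[Prop.\ 1.3(b) and Lemma 3.4]{Gu}. Since $G$ contains
no $\mathbb G_a$ \cite[Th.\ C.3.8]{CGP}, it is also a case of a theorem of Gabber
that has an elementary proof in~\cite{FG}.
\item[(CG)] \emph{The variety of maximal tori of a reductive $k$-group is
$k$-rational} (Chevalley, Grothendieck \cite[XIV.6.1]{SGA3}).
\item[(P)] \emph{A regular ring containing a perfect field $k_0$ is a filtered direct
limit of smooth $k_0$-algebras} (Popescu; see~\cite[Tag 07GC]{St}).
\end{itemize}

\medskip
\noindent{\bf Notations and conventions.}
Reductive group schemes have connected fibers. A reductive group over a field is
\emph{anisotropic} if it contains no $\mathbb G_m$, central or not. We write
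$k\{x_1,\dots,x_d\}\subseteq k[[x_1,\dots,x_d]]$ for the henselization of
$k[x_1,\dots,x_d]$ at the origin. Two standard facts about these rings are proved
in \S\ref{sec:app}.

\section{$R$-equivalence over local rings}\label{sec:local}

\subsection{Definition}
We recall the definition of~\cite[\S 2.1]{GS}. For a ring $C$, let
$\Sigma\subset C[t]$ be the set of polynomials whose values at $0$ and $1$ are units.
Let $\gG$ be a finitely presented affine $C$-group scheme. We call an element
$\gamma\in\gG(C[t]_\Sigma)$ a \emph{path} from $\gamma(0)$ to $\gamma(1)$. Paths can
be multiplied and inverted, so the ends of the paths starting at $1$ form a normal
subgroup $R\gG(C)$ of $\gG(C)$. Two points are joined by a path if and only if they
have the same image in
\[
\gG(C)/R:=\gG(C)/R\gG(C),
\]
and they are then called \emph{$R$-equivalent}. Over a field this is Manin's notion.
The functor $\gG(-)/R$ commutes with filtered direct limits, because
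$C\mapsto C[t]_\Sigma$ does.

If $C$ is local with maximal ideal $\gm$, then $C[t]_\Sigma$ is semilocal with maximal
ideals $(\gm,t)$ and $(\gm,t-1)$. So a path whose two ends lie in an open subscheme
of $\gG$ lies entirely in that subscheme.

\subsection{Reduction to anisotropic groups}
The next lemma is well known, see~\cite[Cor.\ 3.10]{GS}. We include the proof.

\begin{lemma}\label{lem:aniso}
Let $G$ be a reductive group over a field $k$. There are an anisotropic reductive
$k$-group $H$ and isomorphisms $G(C)/R\cong H(C)/R$, functorial in the local
$k$-algebra $C$ with respect to all $k$-homomorphisms.
\end{lemma}

\begin{proof}
Let $S$ be a maximal split torus of $G$, let $L$ be its centralizer and put $H=L/S$.
Then $H$ is reductive and anisotropic. We show that the maps
$G(C)/R\leftarrow L(C)/R\to H(C)/R$ are bijective.

Let $U^+$ and $U^-$ be the unipotent radicals of two opposite parabolic subgroups with
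common Levi subgroup $L$. They are affine spaces, so $U^\pm(C)\subseteq RG(C)$. Since
$G(C)$ is generated by $U^+(C)$, $U^-(C)$ and $L(C)$ \cite[XXVI.5.1--5.2]{SGA3}, the
first map is onto. A path in $G$ with ends in $L(C)$ lies in the open cell
$U^-\times L\times U^+$, and projects to a path in $L$ with the same ends. So the
first map is injective.

The $S$-torsor $L\to H$ is onto on points with values in a semilocal ring, such as
$C$ or $C[t]_\Sigma$. Hence the second map is onto, and each class in its kernel
meets $S(C)$. Finally $S(C)\subseteq RL(C)$, because $1-t+tc$ is a path from $1$ to
$c$ in $\mathbb G_m$ for each $c\in C^\times$.
\end{proof}

\subsection{The case of henselian rings}

\begin{lemma}\label{lem:hensel}
Let $G$ be an anisotropic reductive $k$-group and let $A$ be a henselian local
$k$-algebra with residue field $k$. Then each $g\in G(A)$ is $R$-equivalent to its
reduction $\bar g\in G(k)\subseteq G(A)$.
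\end{lemma}

\begin{proof}
We first find an open subset $V$ of an affine $k$-space, with a point $v\in V(k)$,
and a smooth morphism $\pi\colon V\to G$.

Let $T$ be a torus over a field $F$, split by a finite separable extension $E$. Then
$\Res_{E/F}(T_E)$ is open in an affine $F$-space. The norm $\Res_{E/F}(T_E)\to T$ is
smooth, being geometrically the product map $T^{[E:F]}\to T$. This gives $\pi$ when
$k$ is finite, since $G$ is then quasi-split by Lang's theorem, and hence a torus.

Let $k$ be infinite. Let $Y$ be the variety of maximal tori of $G$ and let
$\mathcal T\subseteq G\times Y$ be the universal torus. The projection
$\mathcal T\to G$ is generically smooth. Indeed, for a maximal torus $T$ over
$\bar k$, the map $G_{\bar k}\times T\to G_{\bar k}$, $(x,y)\mapsto xyx^{-1}$, factors
through $\mathcal T_{\bar k}$, and its differential at $(1,y)$ is onto if no root takes
the value $1$ at $y$. Now apply the norm construction to the generic fiber of
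$\mathcal T\to Y$. By (CG), the function field of the Weil restriction is purely
transcendental over $k$, and it is separable over $k(G)$. This gives $\pi$, and
$V(k)\neq\emptyset$ because $k$ is infinite.

Translating $\pi$ and shrinking $V$, we may assume that $\pi(v)=\bar g$ and
$V=\{\Delta\ne0\}$ for a polynomial $\Delta$. Hensel's lemma lifts $v$ to a point
$w\in V(A)$ with $\pi(w)=g$. We have $\Delta\bigl((1-t)v+tw\bigr)\in\Sigma$, so
$\pi\bigl((1-t)v+tw\bigr)$ is a path from $\bar g$ to $g$.
\end{proof}

\begin{remark}
The use of Hensel's lemma on a smooth parametrization goes back to Raghunathan,
see~\cite[\S 7.2]{GS}, and the generic torus is the classical way to prove that $G$
is unirational~\cite[XIV.6]{SGA3}. We use it in place of the product of maximal tori
of~\cite[Lemma 3.2]{GS}. Such a product map is not smooth at the origin for $\SL_2$
in characteristic~$2$, where all maximal tori have the same Lie algebra.
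\end{remark}

\section{Passage to rings of fractions}\label{sec:surj}

In this section $k$ is any field, $A=k\{x_1,\dots,x_d\}$, and $\gm$ is the maximal
ideal of $A$. Let $B$ be the henselization of $A[t]$ at $(\gm,t)$. It is a regular
local ring, and $O:=B/\gm B$ is $k\{t\}$. A bar denotes reduction modulo $\gm$.

\subsection{Factorization}
Let $h\in A[t]$ be monic with $\bar h=t^e$, $e\ge1$. Consider the proper fractions
\[
N=\bigl\{\,p/h^j \mid j\ge1,\ p\in A[t],\ \deg p<je\,\bigr\}\subset A[t]_h .
\]
They form a free $A$-module, with basis $t^i/h^j$ ($0\le i<e$, $j\ge1$), which is
stable under multiplication. Euclidean division and the isomorphisms
$A[t]/(h^j)\cong B/h^jB$ of Lemma~\ref{lem:weier}(1) give
\begin{equation}\label{eq:split}
B_h=B\oplus N .
\end{equation}
The following is a multiplicative version of~\eqref{eq:split}.

\begin{proposition}\label{prop:factor}
Let $G$ be an affine algebraic $k$-group. Let $g\in G(B_h)$, and assume that its
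reduction $\bar g\in G(O[1/t])$ lies in $G(O)$. Then there is $b\in G(A[t]_h)$ such
that $gb\in G(B)$.
\end{proposition}

\begin{proof}
We claim that for each $k$-representation $\rho\colon G\to\GL_r$ the $A$-linear map
\[
\Theta_\rho\colon N^r\longrightarrow B_h^r/B^r,\qquad v\longmapsto \rho(g)\,v,
\]
is bijective. By~\eqref{eq:split} we may identify its source with its target. Modulo
$\gm$ it becomes the action of $\rho(\bar g)\in\GL_r(O)$ on $(O[1/t]/O)^r$, which is
bijective. As $N$ is free, $\Theta_\rho$ is then injective on each graded piece of
the $\gm$-adic filtration, hence injective by Krull's intersection theorem. Next,
$B_h^r=\rho(g)B^r+\rho(g)N^r$, and $\rho(g)B^r\subseteq h^{-j}B^r$ for some $j$. So the
cokernel of $\Theta_\rho$ is a quotient of the finite $A$-module $h^{-j}B^r/B^r$. It
vanishes by Nakayama's lemma, and the claim follows.

Embed $G$ in some $\SL_n$, so that $G$ is closed in the space $\Mat_n$ of matrices.
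Surjectivity for this representation, used on each column, gives $v\in\Mat_n(N)$ with
$gv\equiv-g$ modulo $\Mat_n(B)$. Put $b=1+v$. Then $gb\in\Mat_n(B)$.

It remains to see that $b$ lies in $G$. Take $\delta$ such that the ideal of $G$ in
$k[\Mat_n]$ is generated in degrees $\le\delta$. Let $\phi=(\phi_1,\dots,\phi_r)$ be a
basis, written as a column, of the space of elements of degree $\le\delta$ in this
ideal. Left translations by $G$ preserve this space, so there is a representation
$\rho\colon G\to\GL_r$ with
\[
\phi(xy)=\rho(x)\,\phi(y)\qquad(x\in G,\ y\in\Mat_n).
\]
Since $\phi(1)=0$ and $N$ is stable under multiplication, we have
$\phi(b)=\phi(1+v)\in N^r$. Moreover $\rho(g)\phi(b)=\phi(gb)\in B^r$. The injectivity
of $\Theta_\rho$ gives $\phi(b)=0$, and then $\phi(gb)=0$. Thus $b\in G(A[t]_h)$ and
$gb\in G(B)$.
\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{prop:surj}
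Let $G$ be an anisotropic reductive $k$-group and let $f\in A$ be non-zero. Then the
map $G(A)/R\to G(A_f)/R$ is onto.
\end{proposition}

\begin{proof}
We may assume that $f\in\gm$. Choose integers $e_i\ge1$ with
$f(t^{e_1},\dots,t^{e_d})\ne0$ in $k[[t]]$. For instance, let $x^\alpha$ be the
lexicographically least monomial of the series $f$, and take
$e_i>\sum_{j>i}\alpha_je_j$ for all $i$. Then every other monomial of $f$ gives a
higher power of $t$ than $x^\alpha$ does.

The universal property of henselization gives a local $k$-homomorphism $\sigma$ and a
local $A$-homomorphism $\epsilon$,
\[
\sigma\colon A\to B,\quad x_i\mapsto x_i+t^{e_i},
\qquad\qquad
\epsilon\colon B\to A,\quad t\mapsto0,
\]
and shows that $\epsilon\sigma=\mathrm{id}_A$. The reduction of $\sigma(f)$ is
$f(t^{e_1},\dots,t^{e_d})\neq0$. By Lemma~\ref{lem:weier}(2), $\sigma(f)$ is a unit of
$B$ times a monic polynomial $h\in A[t]$ with $\bar h=t^e$, $e\ge1$. Hence
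\begin{equation}\label{eq:ends}
h(0)=\epsilon(h)\in fA^\times,\qquad h(1)\in 1+\gm\subseteq A^\times,
\end{equation}
and our maps extend to $A_f\xrightarrow{\sigma}B_h\xrightarrow{\epsilon}A_f$.

Let $g\in G(A_f)$. The reduction of $\sigma(g)\in G(B_h)$ lies in $G(O)$ by (BT), since
$O[1/t]\cap k[[t]]=O$. Proposition~\ref{prop:factor} gives $\sigma(g)=ab^{-1}$ with
$a\in G(B)$ and $b\in G(A[t]_h)$. By~\eqref{eq:ends}, $b$ defines a path over $A_f$,
and $b(1)\in G(A)$. Therefore $g=\epsilon(a)\,b(0)^{-1}$ is $R$-equivalent to
$\epsilon(a)\,b(1)^{-1}\in G(A)$.
\end{proof}

\begin{remarks}
(a) For $d\ge2$ the groups $G(A)$ and $G(A_f)$ themselves can differ. An example is
the point $(x_1+ix_2)/(x_1-ix_2)$ of the circle group over $\mathbb R$, with
$f=x_1^2+x_2^2$.

(b) The plan of factoring and then evaluating at $0$ and $1$ is that
of~\cite[Th.\ 5.4]{GS}, in the line of~\cite{CTO}. That theorem concerns semilocal
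rings that need not be henselian. In our situation the substitution $\sigma$ takes
the place of Panin's theorem.

(c) Proposition~\ref{prop:factor} is a matrix form of the rigidity of the trivial
torsor on the projective line, for which see~\cite{Ra} and~\cite[Lemma 8.3]{Ce22}.
Inverting the Toeplitz operator $\Theta_\rho$ is the classical way to obtain a Birkhoff
factorization of a matrix function~\cite{ClG}. The linear action on the equations of
$G$ is the device from Chevalley's construction of homogeneous spaces.
\end{remarks}

\section{Specialization}\label{sec:spec}

\subsection{The case of Laurent series}

\begin{proposition}\label{prop:inj}
Let $G$ be a reductive group over a field $k$. Then the map
$G(k)/R\to G\bigl(k((t))\bigr)/R$ is injective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:aniso} we may assume that $G$ is anisotropic. Embed $G$ as a closed
subvariety of some $\mathbb A^m_k$, and let $X$ be its closure in $\mathbb P^m_k$.
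Thus $G$ is the open subset of $X$ where the first coordinate is non-zero.

Let $g,g'\in G(k)$ be $R$-equivalent over $k((t))$. After a change of parameter they
are the values at $s=0$ and $s=\infty$ of a rational curve in $G$ over $k((t))$.
Let $Q(s)$ be the least common denominator of its coordinates and let $n=\deg Q$. In
homogeneous coordinates the curve is given by a vector
\[
F(s)=\sum_{i=0}^nF_i\,s^i,\qquad F_i\in k((t))^{m+1},\qquad [F_0]=g,\quad[F_n]=g',
\]
with first entry $Q(s)$. For $F_i\neq0$, write $F_i=c_it^{v_i}+(\text{higher terms})$
with $0\neq c_i\in k^{m+1}$. Since $g$ and $g'$ are $k$-points, $[c_0]=g$ and
$[c_n]=g'$.

Consider the Newton polygon, that is, the lower convex hull of the points $(i,v_i)$.
For $r\in\mathbb Q$, let $I(r)$ be the set of indices $i$ at which $v_i+ri$ is
minimal. Write $r=p/q$ with $q>0$, and substitute $t=\tau^q$, $s=u\tau^p$. Then $F$
becomes a Laurent series in $\tau$ with lowest coefficient
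\[
\Phi_r(u)=\sum_{i\in I(r)}c_i\,u^i\in k[u]^{m+1}.
\]
The homogeneous equations of $X$ have coefficients in $k$ and vanish on $F$. So they
vanish on $\Phi_r$, and $\Phi_r$ defines a $k$-morphism $\mathbb P^1_k\to X$.

Let $(i,v_i)$ be a vertex of the polygon. Then $I(r)=\{i\}$ for all $r$ in a non-empty
open interval. The polynomial $Q$ has finitely many roots in the field of Puiseux
series, so we may choose such an $r$ with $Q(t^r)\ne0$. For $u=1$ the substitution
then gives a point of $G\bigl(k((\tau))\bigr)$. By (BT) this point lies in
$G\bigl(k[[\tau]]\bigr)$, and its reduction is $[c_i]$. Hence $[c_i]\in G(k)$.

Let $(i,v_i)$ and $(j,v_j)$, $i<j$, be the ends of an edge of slope $-r$. Then $i$ and
$j$ are the least and greatest elements of $I(r)$. So $\Phi_r$ sends $0$ to $[c_i]$
and $\infty$ to $[c_j]$. Both points lie in the open subset $G$ of $X$, hence they are
$R$-equivalent in $G(k)$. Following the polygon from $(0,v_0)$ to $(n,v_n)$, we
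conclude that $g$ and $g'$ are $R$-equivalent in $G(k)$.
\end{proof}

\begin{remark}
In characteristic different from $2$ the statement is due to Gille~\cite{Gi04}. The
edges of the polygon give an explicit version, for a constant family, of the chain of
lines that Koll\'ar and Madore obtain by blowing up~\cite{Ko,Ma}. Wonderful
compactifications are already avoided in~\cite[Th.\ A.10]{CTHHKPS}. Weighted
substitutions of a similar kind are used in~\cite{FG} for another purpose.
\end{remark}

\subsection{The equicharacteristic case}
For $\gp=0$ the following statement is~\cite[Th.\ 8.14]{GS}.

\begin{theorem}\label{thm:main}
Let $A$ be a henselian regular local ring containing a field, with residue field $k$
and fraction field $K$. Let $\gG$ be a reductive $A$-group scheme. For every prime
ideal $\gp$ of $A$ the natural maps
\begin{equation}\label{eq:main}
\gG(k)/R\longleftarrow\gG(A)/R\longrightarrow\gG(A_\gp)/R
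\end{equation}
are isomorphisms. In particular they define a canonical isomorphism
$\gG(K)/R\cong\gG(k)/R$.
\end{theorem}

\begin{proof}
\emph{First case: $A=k\{x_1,\dots,x_d\}$.} Let $G$ be the closed fiber of $\gG$. The
scheme of isomorphisms from $G\times_kA$ to $\gG$ is smooth over $A$, so the identity
of $G$ lifts to an isomorphism \cite[XXIV.1.9, 1.21]{SGA3}. We may thus assume that
$\gG=G\times_kA$. Consider the maps
\[
G(k)/R\xrightarrow{\ \alpha\ }G(A)/R\xrightarrow{\ \beta\ }G(A_\gp)/R .
\]
Reduction is a left inverse of $\alpha$, so it suffices to show that $\alpha$ and
$\beta$ are bijective. By Lemma~\ref{lem:aniso} we may assume that $G$ is anisotropic.
Then $\alpha$ is onto by Lemma~\ref{lem:hensel}. The map $\beta$ is onto by
Proposition~\ref{prop:surj}, since $A_\gp$ is the filtered union of the rings $A_f$
with $f\notin\gp$. Finally $A_\gp$ is a $k$-subalgebra of $k((x_1))\cdots((x_d))$, so
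$\beta\alpha$ is injective by Proposition~\ref{prop:inj}, applied $d$ times. Hence
$\alpha$ and $\beta$ are bijective.

\smallskip
\noindent\emph{General case.} By Lemma~\ref{lem:limit}, $A$ is a filtered direct limit,
along local homomorphisms, of rings $A_i$ as in the first case. Let $k_i$ be the
residue field of $A_i$ and let $\gp_i\subset A_i$ be the preimage of $\gp$. Then
$k=\varinjlim k_i$ and $A_\gp=\varinjlim (A_i)_{\gp_i}$. The group scheme $\gG$
descends to a reductive group scheme over some $A_{i_0}$ \cite[Cor.\ 3.1.11]{Co}.
Therefore~\eqref{eq:main} is the direct limit of the corresponding diagrams for
$(A_i,\gp_i)$, $i\ge i_0$, and these consist of isomorphisms.
\end{proof}

\section{Appendices}\label{sec:app}

\subsection{Weierstrass preparation for henselian rings}
We keep the notation $A$, $\gm$, $B$, $O$ of \S\ref{sec:surj}. Recall that a finite
local algebra over a henselian local ring is henselian, and that henselization
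commutes with quotients \cite[18.5, 18.6]{EGA4}.

\begin{lemma}\label{lem:weier}
{\rm(1)} If $h\in A[t]$ is monic with $\bar h=t^e$, $e\ge1$, then
$A[t]/(h^j)\to B/h^jB$ is an isomorphism for each $j\ge1$.

\noindent{\rm(2)} Let $F\in B$ be such that $\bar F\in O$ has finite valuation
$e\ge1$. Then $F$ is a unit times a monic polynomial $h\in A[t]$ with $\bar h=t^e$.
\end{lemma}

\begin{proof}
(1) The ring $A[t]/(h^j)$ is finite over $A$ and local, with maximal ideal $(\gm,t)$.
So it equals its henselization $B/h^jB$.

(2) Write $B$ as the henselization of $D_\gq$, where $D$ is an \'etale $A[t]$-algebra
from which $F$ comes. Since $B/(\gm,F)=k[t]/(t^e)$, the $A$-algebra $D/FD$ is
quasi-finite at $\gq$. As $A$ is henselian, $(D/FD)_\gq$ is finite over $A$
\cite[18.5.11]{EGA4}, and so equals its henselization $B/FB$. By Nakayama's lemma
$B/FB$ is spanned over $A$ by $1,t,\dots,t^{e-1}$. Thus there is a monic $h\in A[t]$
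of degree $e$ with $h=wF$, $w\in B$. Comparing valuations in $O$, we see that
$\bar h=t^e$ and that $w$ is a unit.
\end{proof}

\subsection{Henselian regular local rings as direct limits}
The following is a slightly more precise form of the regular case
of~\cite[Lemma 9.4]{GS}.

\begin{lemma}\label{lem:limit}
A henselian regular local ring $A$ containing a field is a filtered direct limit,
along local homomorphisms, of rings of the form $k_i\{x_1,\dots,x_{d_i}\}$ with $k_i$
a field.
\end{lemma}

\begin{proof}
Let $k_0$ be the prime field of $A$. By (P), $A=\varinjlim C_i$ with $C_i$ smooth over
$k_0$. Let $A_i$ be the henselization of $C_i$ at the preimage of the maximal ideal of
$A$. Henselization commutes with filtered direct limits, so $A=\varinjlim A_i$.

The residue field $k_i$ of $A_i$ is finitely generated over the perfect field $k_0$,
so it has a separating transcendence basis. Lifting this basis, and then lifting a
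primitive element by Hensel's lemma, we embed $k_i$ in $A_i$ as a coefficient field.
Choose regular parameters $x_1,\dots,x_{d_i}$ of $A_i$. These parameters and $k_i$ lie
in a local ring $D$ of an \'etale $C_i$-algebra with henselization $A_i$. The map
$k_i[x]_{(x)}\to D$ is essentially of finite type and induces an isomorphism of
completions. So it is essentially \'etale with trivial residue extension
\cite[17.6.3]{EGA4}, and it induces an isomorphism of henselizations.
\end{proof}

\begin{thebibliography}{CTHHKPS}

\bibitem[BT]{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local II},
Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem[\v Ce1]{Ce22} K. \v Cesnavi\v cius, \emph{Grothendieck--Serre in the
quasi-split unramified case}, Forum Math. Pi \textbf{10} (2022).

\bibitem[\v Ce2]{Ce26} K. \v Cesnavi\v cius, \emph{Kneser--Tits over fields of
cohomological dimension $\le2$}, with an appendix by A. Bouthier and F. Scavia,
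arXiv:2611.27803.

\bibitem[ClG]{ClG} K. Clancey, I. Gohberg, \emph{Factorization of matrix functions and
singular integral operators}, Birkh\"auser, 1981.

\bibitem[CTHHKPS]{CTHHKPS} J.-L. Colliot-Th\'el\`ene, D. Harbater, J. Hartmann,
D. Krashen, R. Parimala, V. Suresh, \emph{Local-global principles for constant
reductive groups over semi-global fields}, arXiv:2108.12349.

\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Espaces principaux
homog\`enes localement triviaux}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem[CTS1]{CTS1} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La
$R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[CTS2]{CTS2} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Principal
homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987).

\bibitem[Co]{Co} B. Conrad, \emph{Reductive group schemes}, in Autour des sch\'emas en
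groupes I, Panoramas et Synth\`eses \textbf{42--43}, 2014.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups},
2nd ed., Cambridge University Press, 2015.

\bibitem[EGA4]{EGA4} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV}, quatri\`eme partie, Publ. Math. IH\'ES \textbf{32}
(1967).

\bibitem[FG]{FG} M. Florence, P. Gille, \emph{Residues on affine Grassmannians},
J. reine angew. Math. \textbf{776} (2021), arXiv:1910.14509.

\bibitem[Gi1]{Gi02} P. Gille, \emph{Torseurs sur la droite affine}, Transform. Groups
\textbf{7} (2002).

\bibitem[Gi2]{Gi04} P. Gille, \emph{Sp\'ecialisation de la $R$-\'equivalence pour les
groupes r\'eductifs}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4465--4474.

\bibitem[GS]{GS} P. Gille, A. Stavrova, \emph{$R$-equivalence on reductive group
schemes}, arXiv:2107.01950.

\bibitem[Gu]{Gu} N. Guo, \emph{The Grothendieck--Serre conjecture over semilocal
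Dedekind rings}, Transform. Groups \textbf{27} (2022); numbering as in
arXiv:1902.02315.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst.
Math. Sci. \textbf{40} (2004).

\bibitem[Ma]{Ma} D. Madore, \emph{Sur la sp\'ecialisation de la $R$-\'equivalence},
preprint.

\bibitem[Man]{Manin} Yu. I. Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Principal bundles on affine space}, in
C. P. Ramanujam---a tribute, Springer, 1978.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes},
Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

\bibitem[St]{St} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
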